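\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Exact universality in static and dynamic avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that static and dynamic avalanches can have exactly the same
distribution in finite dimensions. In the zero-temperature random-field Ising
model on any graph, the random fields that produce a given sequence of
avalanches fill the same volume for the ground state and for every
$k$-spin-flip dynamics. For strong uniform disorder this gives identical
avalanche statistics, in closed form, over an interval of external fields. For
integer spins with a class of independent random fields, the identity persists
up to a critical point. There static and dynamic avalanches share the
non-mean-field size exponent $\tau=4/3$ in three dimensions.
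\end{abstract}
\maketitle

Many disordered materials answer a slowly varying field with a sequence of
sudden jumps~\cite{SDM}. If the material is trapped in metastable states, each
jump starts from a local instability and is called a dynamic avalanche. If it
follows its ground state, the jumps occur at level crossings and are called
static avalanches. The first process dissipates energy and depends on history,
while the second does neither.

How closely are the two related? Liu and Dahmen~\cite{LD} found numerically
that they share exponents and scaling functions in the three-dimensional
random-field Ising model (RFIM), in line with earlier proposals~\cite{MCSB}.
They conjectured the same for every $k$-spin-flip dynamics, of which $k=2$ had
been simulated~\cite{VRT}. A later nonperturbative renormalization group (RG)
study found instead that the equilibrium and hysteresis critical points differ
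below $d\approx5.1$~\cite{BTT}. The exact coincidences known to us are of
mean-field type. They concern a particle in a Brownian or one-sided L\'evy
force~\cite{Bertoin} and the Brownian force model of an interface~\cite{LW}.
For interfaces with short-range disorder, agreement has been derived to first
order in $4-d$~\cite{LW}.

In this letter, we prove identities between static and dynamic avalanches that
hold on every finite graph and for every $k$. They concern the joint
distribution of all avalanches, and hence sizes, shapes and correlations at
once. We obtain (1) a volume identity for the RFIM; (2) equality in law for the
RFIM wherever the disorder density is flat; (3) equality in law for integer
spins, up to criticality; and (4) the common exponents at that critical point.
This point belongs to the random-periodic class. We do not decide what happens
at the critical point of the two-state Gaussian RFIM.

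We take a set $V$ of $N$ spins with
${\cal H}=-\sum_{\langle ij\rangle}J_{ij}s_is_j-\sum_i(H+h_i)s_i$
and arbitrary $J_{ij}\ge0$. Put $n_i=(1+s_i)/2$, $f_i=H+h_i$, $K_{ij}=2J_{ij}$,
$J_i=\sum_jJ_{ij}$ and $K(i,A)=\sum_{j\in A}K_{ij}$. Let $L$ be the Laplacian,
$(Ln)_i=\sum_jK_{ij}(n_i-n_j)$. Up to a constant, ${\cal H}/2$ equals
\be
E_f(n)=\tfrac12\,n\cdot Ln+\tfrac12\sum_i\delta_i\,n_i(n_i-1)-f\cdot n ,
\label{E}
\ee
where all $\delta_i>0$. The middle term vanishes for Ising spins. It lets us
use the same energy for integer spins $n\in\Z^V$, that is, for the RFIM with
infinite spin and a single-ion anisotropy. With
$\Delta=L+\mathrm{diag}\,\delta$ we have
\be
E_f(n+x)-E_f(n)=E_{f-\Delta n}(x).
\label{shift}
\ee
Inequalities between vectors are componentwise, and a scalar added to a vector
is added to each component.

To define the dynamics, fix $k\in\{1,2,\dots,\infty\}$. A \emph{move} raises a
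set $B$ of at most $k$ spins by one unit, $n\to n+1_B$, provided that this
lowers the energy and that raising a proper subset of $B$ does not. In the
Ising case $B$ must consist of down spins. A configuration with no move is
\emph{stable}. The case $k=1$ is the usual hysteresis dynamics~\cite{Sethna}.

Middleton's no-passing rule~\cite{Middleton} extends to every $k$: if
$n\le n'$ and $n'$ is stable, then a move from $n$ stays below $n'$. Indeed,
suppose that $C=\{i\in B:n_i=n_i'\}$ is not empty, and let
$x=n+1_{B\setminus C}\le n'$. Raising $C$ at $x$ lowers the energy, because $B$
is minimal. The off-diagonal entries of $\Delta$ are nonpositive, so
$\Delta n'\le\Delta x$ on $C$. By Eq.~(\ref{shift}), raising $C$ at $n'$ also
lowers the energy, a contradiction.

Every configuration lies below a stable one, namely all spins up in the Ising
case and a large constant in the integer case. Relaxation from $n$ therefore
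ends, in any order of moves, at the least stable configuration above $n$.
Stable integer configurations are bounded below, since
$f_i-\delta_in_i\le(f-\Delta n)_i\le J_i$ at a site where $n$ is smallest. In
both cases there is thus a least stable configuration $n(f)$. It is
nondecreasing in $f$, because lowering $f$ preserves stability. The state
reached by raising $H$ adiabatically from $-\infty$ is $n(h+H)$.

This state has the required physical meaning. First, $n=n(f)$ minimizes $E_f$
over all $x\le n$, since any other such $x$ has a move that stays below $n$.
Next, let $\vee$ and $\wedge$ denote the componentwise maximum and minimum.
Ferromagnetic couplings give, for all $x$,
\[
E_f(x)\ge E_f(x\vee n)+E_f(x\wedge n)-E_f(n)\ge E_f(x\vee n).
\]
So no change of at most $k$ spins by $\pm1$ lowers the energy, as demanded in
Ref.~\cite{LD}. Finally, every integer vector $y\ge0$ satisfies
$E_g(y)\ge\sum_{l\ge1}E_g(1_{\{y\ge l\}})$, because
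$(y_i-y_j)^2\ge|y_i-y_j|$. For $k=\infty$ and $g=f-\Delta n$, each term on the
right is nonnegative. Hence $k=\infty$ gives the ground state.

For Ising spins, let $U(f)$ be the set of up spins in $n(f)$. Stability is a
closed condition, so $U(h+H)=\{i:t_i<H\}$ for certain \emph{flip fields} $t_i$.
An avalanche is the set of all spins with a given flip field. For $A\subset V$,
let $T(A)$ be the sum of $\prod K_{ij}$ over the spanning trees of $A$, with
$T=1$ for a single site. Our basic result is the following.

\emph{Theorem 1.} For every $k$, the map $h\mapsto t$ sends Lebesgue measure to
the same measure. For each partition $\{A_1,\dots,A_r\}$ of $V$, the random
fields that produce these avalanches in the intervals $dH_1,\dots,dH_r$ have
volume
\be
\prod_{l=1}^r |A_l|\,T(A_l)\,dH_l .
\label{vol}
\ee

The proof rests on two lemmas. The first shows that the different dynamics give
different unit cells of a single lattice.

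\emph{Lemma 1.} Let $\Omega=\{g:U(g)=\emptyset,\ U(g+\delta)=V\}$. For
$f\in\mathbb{R}^V$ and $n\in\Z^V$, we have $f-\Delta n\in\Omega$ if and only if
$n$ is the least stable integer configuration $n^*$ at $f$. Hence the
translates of $\Omega$ by $\Delta\Z^V$ tile $\mathbb{R}^V$, and $\Omega$ has
volume $\det\Delta$ for every $k$.

\emph{Proof.} By Eq.~(\ref{shift}), the integer model on the cube
$n+\{0,1\}^V$ is the Ising model with fields $f-\Delta n$. Also
$\Delta1_V=\delta$. So $f-\Delta n\in\Omega$ means that $n$ is stable and that
a sequence of moves leads from $n-1$ to $n$. Both hold for $n=n^*$, since
relaxation from $n^*-1$ ends at $n^*$. If $n\ne n^*$ is stable, then
$c=\max_i(n_i-n^*_i)\ge1$. The configuration $n'=n^*+c-1$ is stable, because
$f-\Delta n'\le f-\Delta n^*$. It lies above $n-1$ but not above $n$. By the
no-passing rule, $n$ cannot be reached from $n-1$. $\square$

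The second lemma separates an avalanche from its surroundings. Freezing some
Ising spins leaves an RFIM on the remaining sites, in which each frozen spin
$j$ shifts $f_i$ by $\pm J_{ij}$. Its moves are also moves of the full system.
By its state we mean its least stable set of up spins.

\emph{Lemma 2.} Let $f\le f'$, and let $P,A\subset V$ be disjoint. Then
\be
U(f)=P,\qquad U(f')=P\cup A
\label{PA}
\ee
if and only if both of the following hold. (a)~The inner system, which is $A$
with $P$ frozen up and all other spins frozen down, has state $\emptyset$ at
$f$ and state $A$ at $f'$. (b)~The outer system $V\setminus A$ has state $P$ at
$f$ with $A$ frozen down, and also at $f'$ with $A$ frozen up. In that case, at
all fields between $f$ and $f'$, $U$ is the union of $P$ and the inner state.

\emph{Proof.} Suppose first that $P\subset U(f)$ and $U(f')\subset P\cup A$. At
any intermediate field, relaxation from $P$ then involves only $A$. So $U$ is
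the union of $P$ and the inner state, and Eq.~(\ref{PA}) is equivalent to (a).
Now (b) implies these two inclusions, since it says that $P$ can be reached at
$f$ and that $P\cup A$ is stable at $f'$. It remains to deduce (b) from
Eq.~(\ref{PA}). The relaxation from $\emptyset$ to $P$ at $f$ does not touch
$A$, which gives the first half of (b). With $A$ frozen up, the outer state at
$f'$ contains $P$ by monotonicity. It is contained in $P$ because $P\cup A$ is
stable. $\square$

\emph{Proof of Theorem 1.} Take disjoint intervals $I_j=[a_j,b_j)$ in
increasing order, and a partition of $V$ into sets $V_j$. Consider the event
that $t_i\in I_j$ for all $j$ and all $i\in V_j$. Apply Lemma~2 with
$P=\emptyset$, $A=V_1$, $f=h+a_1$ and $f'=h+b_1$. The event splits into two
conditions. The system $V_1$, with the rest frozen down, must have all its flip
fields in $I_1$. The rest, with $V_1$ frozen up, must have its flip fields in
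the prescribed later intervals. (This second condition implies (b), by
monotonicity.)

The two conditions involve disjoint sets of random fields. By Lemma~1 and
induction, the event has volume $\prod_j\det(L_{V_j}+b_j-a_j)$, where $L_A$ is
the Laplacian of the subgraph $A$. The matrix-forest theorem states that
\be
\det(L_A+\mathrm{diag}\,\delta)
=\sum_{\{A_l\}}\prod_l\Big[T(A_l)\sum_{i\in A_l}\delta_i\Big],
\label{mf}
\ee
with the sum over all partitions of $A$. So Eq.~(\ref{vol}) assigns the same
volume to the event. These events include all dyadic cubes in $t$, which
determine the measure. $\square$

To turn volumes into probabilities, we must also control the spins that do not
flip. This can be done exactly when the disorder density is flat over the range
explored by the local fields.

\emph{Theorem 2.} Let the $h_i$ be independent. Let the density of $h_i$ equal
a constant $\rho_0$ on $[-b-J_i,-a+J_i]$, and be arbitrary elsewhere. For every
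$k$, the avalanches with $a\le H<b$ are exactly $A_1,\dots,A_r$, and occur in
$dH_1,\dots,dH_r$, with probability
\be
\prod_{l}\rho_0^{|A_l|}|A_l|T(A_l)\,dH_l
\prod_{j\notin A}\big\{1-\rho_0[b-a+K(j,A)]\big\},
\label{law}
\ee
where $A$ is the union of the disjoint sets $A_l$.

\emph{Proof.} We first allow a site-dependent increase $f\to f+\delta$, where
the $f_i$ are independent with density $\rho_0$ on $[-J_i-\delta_i,J_i]$. We
claim that the set of spins that flip equals $A$ with probability
\be
\rho_0^{|A|}\det(L_A+\mathrm{diag}\,\delta)
\prod_{j\notin A}\big\{1-\rho_0[\delta_j+K(j,A)]\big\}.
\label{set}
\ee
We use induction on $N$, the case $N=0$ being trivial.

Let $A\ne\emptyset$, and apply Lemma~2 with $f'=f+\delta$. For each $P$, the
conditions (a) and (b) are independent. Stability against single flips shows
that (a) forces $-J_i-\delta_i\le f_i\le J_i$ on $A$. By Lemma~1, its
probability is therefore $\rho_0^{|A|}\det(L_A+\mathrm{diag}\,\delta)$,
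whatever $P$ is. Summing (b) over $P$ gives the probability that no outer spin
flips when the outer fields $f_j-K(j,A)/2$ increase by $\delta_j+K(j,A)$. In
the outer system $J_j$ is replaced by $J_j-K(j,A)/2$, so the flatness
hypothesis again holds. By induction, this probability is the product in
Eq.~(\ref{set}).

The case $A=\emptyset$ follows if the expressions (\ref{set}) sum to one. To
see that they do, let each site $i$ independently become a root with
probability $\rho_0\delta_i$, or point an arrow at $j$ with probability
$\rho_0K_{ij}$, or else do nothing. This is possible because
$\rho_0(\delta_i+2J_i)\le1$. The set of sites from which arrows lead to a root
equals $A$ exactly when $A$ carries a rooted forest and no other site is a root
or points into $A$. By Eq.~(\ref{mf}), this event has probability (\ref{set}).
The claim follows.

Now take $f=h+a$ and $\delta_i=b-a$. Given $A$ and $P$, the fields on $A$ are
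uniform on the set defined by (a). Theorem~1, applied to the inner system, then
gives Eq.~(\ref{law}). $\square$

The avalanches are thus distributed as the rooted trees of independent arrows.
Theorem~2 applies to the uniform distribution on $[-R,R]$ studied in
Ref.~\cite{LD}, on the hypercubic lattice in any dimension, throughout the
region $|H|<R-2dJ$. Following the arrows from one site gives the
susceptibility,
\be
\frac{d\langle s_i\rangle}{dH}
=\frac1R\sum_{p\ge0}c_p\Big(\frac JR\Big)^{p},
\label{saw}
\ee
where $c_p$ counts the $p$-step self-avoiding walks from $i$. This holds for
the ground state and for every hysteresis curve.

For $k=1$ and $k=\infty$, Eq.~(\ref{saw}) remains an upper bound at all $R$ and
$H$, by a cavity recursion in the spirit of Ref.~\cite{Weitz}. In both cases,
spin $i$ is up exactly when $f_i>J_i-\sum_jK_{ij}x_j$, where $x_j$ does not
depend on $h_i$. For $k=1$, $x_j$ is the value of $n_j$ with $i$ frozen down.
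For $k=\infty$, it is the ground-state value of $n_j$ with $s_i$ frozen at $s$,
averaged uniformly over $s\in[-1,1]$, as one sees by differentiating the
ground-state energy in $s$. When $H$ increases by $\epsilon$, spin $i$ thus
flips with probability at most $(\epsilon+\sum_jK_{ij}y_j)/2R$, where $y_j$ is
the mean increase of $x_j$. Iterating on $V\setminus\{i\}$ gives the bound.

The mean magnetization therefore has bounded slope for $R>\mu J$, where $\mu$
is the connective constant. In $d=3$, the estimate
$\mu\approx4.684$~\cite{Clisby} lies just above the critical values
$R_c/J=4.64$ (dynamic) and $4.46$ (static) reported in Ref.~\cite{LD}. The
region of exact equality, $R>6J$, is thus off-critical.

To reach a critical point, we turn to integer spins with $\delta_i=m^2$, where
an avalanche is the set of spins that rise at a given $H$. Flatness is no
longer needed. Let $\hat\rho$ be the characteristic function of the disorder,
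and put $\Lambda=m^2+4\max_iJ_i$.

\emph{Theorem 3.} Let the $h_i$ be independent and identically distributed,
with $\hat\rho(\omega)=0$ for $|\omega|\ge2\pi/\Lambda$. For every $k$, the
avalanches of the integer model repeat in $H$ with period $m^2$, and each spin
rises once per period. The avalanches in $[0,m^2)$ have the law
\be
\frac{1}{\det\Delta}\prod_l|A_l|\,T(A_l)\,dH_l .
\label{forest}
\ee

\emph{Proof.} Stability depends only on $f-\Delta n$, so $n(f+m^2)=n(f)+1$.
This gives the first statement. By Lemma~1, $g=h-\Delta n(h)$ is the
representative of $h$ modulo $\Delta\Z^V$ in $\Omega$. For $0\le H\le m^2$,
relaxation from $n(h)$ stays in the cube $n(h)+\{0,1\}^V$. Hence
$n(h+H)=n(h)+1_{U(g+H)}$. Now $\Omega$ is exactly the set of $g$ whose flip
fields all lie in $[0,m^2)$. So Eq.~(\ref{forest}) follows from Theorem~1 if
$g$ is uniform on $\Omega$, that is, if $\phi=\Delta^{-1}h$ is uniform modulo
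$\Z^V$.

The Fourier coefficient of the law of $\phi$ at $q\in\Z^V$ is
$\prod_i\hat\rho\big(2\pi(\Delta^{-1}q)_i\big)$. The absolute row sums of
$\Delta$ are at most $\Lambda$. For $q\ne0$, some component of $\Delta^{-1}q$
therefore has modulus at least $1/\Lambda$, and the coefficient vanishes.
$\square$

An admissible density of finite variance is
$\rho(h)\propto[\sin(h/R)/h]^4$ with $R\ge2\Lambda/\pi$. Its convolution with
any other distribution is also admissible. The required width does not grow
with the volume, and it stays bounded as $m\to0$.

The same proof controls Gaussian fields of standard deviation $R$. The Fourier
coefficients are then at most $w^{|q|^2}$, with $w=e^{-2\pi^2R^2/\Lambda^2}$.
Every avalanche probability thus agrees with Eq.~(\ref{forest}) to a relative
error of at most $[(1+w)/(1-w)]^N-1$. For $N=64^3$ and $R\ge\Lambda$, this is
below $0.15\%$.

By Eq.~(\ref{forest}), the avalanches are distributed as the trees of a random
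rooted spanning forest, with weight $K_{ij}$ per edge and $m^2$ per root. They
occur at independent uniform fields. This determines the critical behavior as
$m\to0$. Take $K=1$ on a periodic hypercubic lattice. Let $P_m(S)$ be the mean
number of avalanches of size $S$, normalized to sum to one. Let $C(x)$ be the
probability that the spins at $0$ and $x$ rise together. In both quantities we
first let the volume diverge.

\emph{Theorem 4.} Let $\hat\rho$ vanish for $|\omega|\ge2\pi/(4d+1)$, and let
$d\ge3$. For every $k$, $P_m(S)$ tends to the same limit $P(S)$ as $m\to0$, and
\be
\sum_{S\ge s}P(S)=s^{1-\tau+o(1)},\quad
\tau=\begin{cases}4/3,&d=3,\\ 3/2,&d\ge4.\end{cases}
\label{tau}
\ee
In $d=3$ and for small $m$, $C(x)\le24e^{-m|x|/4}$ for all $x$, and
$C(x)\ge c>0$ for $|x|\le1/m$. Here $|x|$ is the maximum norm and $c$ does not
depend on $m$.

\emph{Proof.} We use Wilson's algorithm and the transfer-current
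theorem~\cite{LP}, and write $G=\Delta^{-1}$. By translation invariance, $P_m$
is the size distribution of the tree of $0$, conditioned on $0$ being a root.
Under this condition, the joint probabilities of edges are determinants of
gradients of $G(x,y)-G(x,0)G(0,y)/G(0,0)$. For $d\ge3$, this function converges
as $m\to0$ to the Green function of $\Z^d$ with an absorbing origin. The same
limit is obtained from large boxes in which the origin is identified with the
boundary, and these define the $0$-wired uniform spanning forest~\cite{JR}.
Having size $S$ depends on finitely many edges. So $P$ is the size distribution
of the tree of $0$ in that forest. This tree has at least $s$ sites with
probability $s^{-1/3+o(1)}$ in $d=3$~\cite{LLS}, and $s^{-1/2+o(1)}$ in
$d\ge4$~\cite{Hutch}. This proves Eq.~(\ref{tau}).

For $C(x)$, consider random walks killed with probability $m^2/(2d+m^2)$ at each
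step. By Wilson's algorithm, the root of the tree of $0$ is distributed as the
endpoint $Y$ of such a walk. Two sites in one tree share their root, so
$C(x)\le2\,\mathrm{Prob}(|Y|\ge|x|/2)$. For $m\le1$,
\[
\langle e^{mY_1/2}\rangle=\frac{m^2}{m^2+2-2\cosh(m/2)}\le2 .
\]
Markov's inequality in the six lattice directions gives the upper bound.

Also, $C(x)$ is the probability that a walk from $x$ hits the loop erasure of
an independent walk from $0$. For independent transient Markov chains with the
same transition probabilities, this is at least $2^{-8}$ times the probability
that the paths themselves meet~\cite{LPS}. (A killed walk is covered by
continuing it along a ray attached to its last site.) Let $X$ count the pairs
of times at which the two walks coincide. Put $\Gamma=(2d+m^2)G$, the mean
number of visits, and $Q(x)=\sum_z\Gamma_{0z}\Gamma_{xz}$. Then
$\langle X\rangle=Q(x)$, and the Cauchy--Schwarz inequality gives
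\[
\langle X^2\rangle\le\sum_{y,z}(\Gamma_{0y}+\Gamma_{0z})
(\Gamma_{xy}+\Gamma_{xz})\Gamma_{yz}^2\le4Q(0)^2 .
\]
Hence $C(x)\ge2^{-10}[Q(x)/Q(0)]^2$. In $d=3$, dominated convergence in the
rescaled Fourier integral for $\Delta^{-2}$ shows that
$Q(x)/Q(0)-e^{-m\|x\|_2}\to0$ uniformly in $x$. This gives the lower bound.
$\square$

In three dimensions the correlation length is therefore of order $1/m$. The
cutoff size $\langle S^2\rangle/\langle S\rangle=\sum_xC(x)$ is of order
$m^{-3}$, so the large avalanches are compact. Any further exponent or scaling
function of the avalanches, if it exists, is independent of $k$ by Theorem~3.

Several ingredients have precedents for one dynamics at a time. (1)~For $k=1$,
Lemma~1 is the continuous version of Dhar's count of recurrent sandpile
states~\cite{Dhar}. This version is due to Gabrielov~\cite{Gabrielov}, who also
related the avalanches of a uniformly loaded sandpile to spanning trees. His is
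the closest earlier work to Theorem~3. (2)~For $k=\infty$, the factor $T(A)$ is
the classical volume of a graphical zonotope~\cite{Postnikov}. (3)~Random
arrows were used by Kempe, Kleinberg and Tardos for threshold
cascades~\cite{KKT}. The RFIM with $k=1$ and uniform disorder was solved on the
chain and on a Bethe lattice in Ref.~\cite{SSD}. (4)~In the variables $n-\phi$,
the integer model is a strongly pinned charge-density wave, whose dynamics was
linked to sandpiles in Ref.~\cite{NM}. The value $\tau=2-2/d$ for $d<4$ is the
scaling prediction for this class~\cite{NM,LW}. What is new here is the exact
equality of the ground-state process with all the dynamic ones, and the
resulting solution of the static problem.

The identities have definite limits. Theorem~2 fails without flatness. Two
spins coupled by $J$ flip together when $|h_1-h_2|<2J$. They do so at
$H=-(h_1+h_2)/2$ in equilibrium, and at $H=J-\max(h_1,h_2)$ for $k=1$. For a
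smooth density the two rates differ by $4J^2\rho(-H)\rho'(-H)+o(J^2)$.
Moreover, our results equate the jumps, and not the states between which the
system jumps. For the charge-density wave in $d=3$, the predicted roughness is
logarithmic in equilibrium~\cite{GL} but a power law at depinning~\cite{NM}. If
these predictions apply to our model, then even identical avalanche statistics
do not imply a common universality class for all observables. We suggest that
this distinction may help to reconcile the simulations of Ref.~\cite{LD} with
the RG results of Ref.~\cite{BTT}. Frustrated couplings and demagnetization
dynamics lie outside our argument and remain open.

\begin{thebibliography}{99}
\bibitem{Hutch} T. Hutchcroft, arXiv:1804.04120, for $d\ge5$; T. Hutchcroft and
P. Sousi, arXiv:2010.15830, for $d=4$. In the latter, the lower bound follows
from the bound for the past of the origin, which the tree of $0$ dominates
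stochastically.
\end{thebibliography}

\end{document}
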